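\documentclass[11pt,reqno,tbtags,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\cT{\mathcal T}
\newcommand\cS{\mathcal S}
\newcommand\cH{\mathcal H}
\newcommand\be{\mathbf e}
\newcommand\bp{\mathbf p}
\newcommand\ddd{\mathsf d}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\gf[1]{\langle#1\rangle}
\newcommand\Biggf[1]{\Bigl\langle#1\Bigr\rangle}

\title[The distance profile: a short proof]
{A short proof of the limit theorem for the distance profile
of simply generated trees}
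\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05; 60J80}

\begin{document}

\begin{abstract}
Berzunza Ojeda and Janson showed that the rescaled distance profile of a
critical conditioned Galton--Watson tree with finite offspring variance
converges, in the uniform topology, to a continuous density for the distance
between two random points of the Brownian continuum random tree. We give a
short proof, which needs neither the limit theorem for the height profile nor
any rerooting. Apart from a negligible term, the distance profile is a sum of
convolutions of height profiles. An elementary $L^2$ estimate for the latter
and the Cauchy--Schwarz inequality therefore control it in the supremum norm.

The result for unrooted trees follows in a few lines. So does H\"older
continuity of every order less than $1$, both for the limit and, uniformly in
the size, for the finite trees.
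\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\cT_n$ be a Galton--Watson tree conditioned to have $n$ vertices, where
the offspring distribution is critical and has finite variance. (Definitions
are collected in Sections \ref{Snot} and \ref{SGW}.) The height profile of
$\cT_n$ counts the vertices at each distance from the root. Aldous
\cite{AldousII} conjectured that, suitably rescaled, it converges to the local
time of a Brownian excursion. Drmota and Gittenberger \cite{DG} proved this
assuming an exponential moment, and Kersting \cite{Kersting} removed that
assumption.

The \emph{distance profile} counts instead the pairs of vertices at each
distance from one another. Its expectation was estimated by Devroye and Janson
\cite{DJ}, and its limit was found by Berzunza Ojeda and Janson \cite{BJ}. Our
purpose is to give a simpler proof of their main result.

\begin{theorem}[{Berzunza Ojeda and Janson \cite[Theorem 1.4]{BJ}}]\label{T1}
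Suppose that the offspring distribution has mean $1$ and variance
$\sigma^2\in(0,\infty)$, and denote the distance profile of $\cT_n$ by
$\Lambda_n$. Let $\be$ be a standard Brownian excursion. Almost surely, there
is a continuous function $\Lambda_\be$ with compact support such that
\begin{equation}\label{t1d}
\int_0^\infty f(x)\Lambda_\be(x)\dd x
=2\iint_{0<s<t<1}f\Bigl(\be(s)+\be(t)-2\min_{[s,t]}\be\Bigr)\dd s\dd t
\end{equation}
for all bounded measurable $f$. Moreover, as $n\to\infty$,
\begin{equation}\label{t1}
Y_n(x):=n^{-3/2}\Lambda_n\bigl(xn^{1/2}\bigr)\dto
\frac\sigma2\Lambda_\be\Bigl(\frac\sigma2x\Bigr)
\qquad\text{in }C[0,\infty].
\end{equation}
\end{theorem}

Weak convergence of the measures $Y_n(x)\dd x$ is an easy consequence of
Aldous's limit theorem for the contour process; the difficulty is to make the
convergence uniform. In \cite{BJ}, this is done by passing to an unrooted
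tree, whose distance profile is the sum of its height profiles over all
choices of root. Kersting's theorem, and moment bounds for the width from
\cite{ADJ}, are extended to trees with a modified root. A tightness criterion
for averages is then applied, and the result is carried back to rooted trees
by means of a leaf-biased tree. We replace all of these steps by one
inequality.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $0<\alpha<1$. Then, for all $n$
and all $t>0$,
\begin{equation}\label{t2}
\E\sup_{x\in\bbR}\bigl|Y_n(x+t)-2Y_n(x)+Y_n(x-t)\bigr|\le C_\alpha t^\alpha.
\end{equation}
\end{theorem}

The idea is as follows. If the pairs of vertices are sorted according to where
their ancestral lines separate, then $\Lambda_n$ becomes essentially a sum of
convolutions, one for each pair of siblings, of the height profiles of the two
subtrees above them. The supremum of a convolution is at most the product of
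the $L^2$ norms of its factors. Thus we need height profiles only in $L^2$,
where the relevant expectations have an explicit generating function, see
\eqref{Nk}. Since the supremum in \eqref{t2} is inside the expectation, $Y_n$
is uniformly close to its moving averages, and these converge by Aldous's
theorem.

\begin{remark}\label{Rcredit}
The decomposition at the last common ancestor, and the generating functions in
Section \ref{SSgf}, are standard. In particular, Devroye and Janson \cite{DJ}
use both, including the convolutions, to bound $\E\Lambda_n(k)$ for each $k$.
Fourier versions of our Lemma \ref{LL2} are obtained by singularity analysis
in \cite{DJ} and \cite[Section 15]{BJ}. The general plan of combining weak
convergence with a regularity estimate is used in \cite{BMJ} and \cite{BJ},
and splitting a sum over pairs into convolutions of independent pieces is
familiar from the study of self-intersection local times, see e.g.\
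\cite{LeGall}. What we add is the use of the convolution structure to bound
the supremum norm, together with an elementary proof of the $L^2$ estimate.
\end{remark}

Section \ref{SGW} states the three classical results about $\cT_n$ that we
use: a local limit theorem, Lagrange inversion and Aldous's theorem. Theorem
\ref{T2} is proved in Section \ref{Sincr} and Theorem \ref{T1} in Section
\ref{Srooted}. The last two sections are not needed for these proofs; they
treat unrooted trees and H\"older continuity.

\section{Some notation}\label{Snot}

Until Section \ref{Sunrooted}, trees are finite, rooted and ordered. For a
tree $T$, we write $|T|$ for the number of vertices, $\ddd(v,w)$ for the graph
distance, $h(v)$ for the depth of $v$, and $T_v$ for the subtree formed by $v$
and its descendants. Let $\cS(T)$ be the set of ordered pairs $(u,u')$ of
distinct vertices with the same parent. Two vertices $v,w$ are
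\emph{comparable} if $v\in T_w$ or $w\in T_v$. Otherwise, there is exactly one
$(u,u')\in\cS(T)$ with $v\in T_u$ and $w\in T_{u'}$.

We write $\norm{\cdot}_p$ for the norm in $L^p(\bbR)$, $*$ for convolution on
$\bbR$, and $\Delta_tf(x):=f(x+t)-f(x)$. The space $C_0(\bbR)$ of continuous
functions vanishing at $\pm\infty$ and the space $C[0,\infty]$ both carry the
supremum norm. Restriction maps the first continuously into the second, and we
will prove \eqref{t1} in $C_0(\bbR)$. Positive constants $c$ and $C$ may
depend on the offspring distribution and on the exponents
$\alpha,\beta,\gamma$, but on nothing else.

\subsection{Profiles}
Let $\chi$ be the indicator function of $[-\frac12,\frac12)$, and let
\[
\tau(x):=(\chi*\chi)(x)=\max(1-|x|,0).
\]
Let $L_T(j)$ be the number of vertices of depth $j$, and define, for
$x\in\bbR$,
\begin{equation}\label{profiles}
\ell_T(x):=\sum_{v\in T}\chi\bigl(x-h(v)\bigr),\qquad
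\Lambda_T(x):=\sum_{v,w\in T}\tau\bigl(x-\ddd(v,w)\bigr).
\end{equation}
Thus $\ell_T$ is the height profile $L_T$ drawn as a step function, while the
distance profile $\Lambda_T$ counts ordered pairs at integer $x$ and is linear
in between, as in \cite{BJ}. We put $\Lambda_n:=\Lambda_{\cT_n}$.

\subsection{The contour process}
A continuous function $g$ on an interval defines the pseudometric
\[
\ddd(s,t;g):=g(s)+g(t)-2\min_{[s\wedge t,\,s\vee t]}g.
\]
Formula \eqref{t1d} says that $\Lambda_\be$ is a density of the image of
Lebesgue measure on $[0,1]^2$ under $\ddd(\cdot,\cdot;\be)$.

If $|T|=n$, let $v_0,\dots,v_{2n-2}$ be the depth-first walk around $T$, which
starts and ends at the root and crosses each edge twice. The \emph{contour
process} $C_T$ is the linear interpolation of $i\mapsto h(v_i)$ on $[0,2n-2]$.
It satisfies $\ddd(v_i,v_j)=\ddd(i,j;C_T)$.

\section{Conditioned Galton--Watson trees}\label{SGW}

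Fix an offspring distribution $\bp=(p_k)_0^\infty$ with mean $1$ and variance
$\sigma^2\in(0,\infty)$. Let $\Phi(y):=\sum_kp_ky^k$, so that $p_0>0$ and
$\Phi''(1)=\sigma^2$. Let $\cT$ be the Galton--Watson tree, put
$q_n:=\P(|\cT|=n)$, and let $\cT_n$ be $\cT$ conditioned on $|\cT|=n$. Whenever
$\cT_n$ appears, it is understood that $q_n>0$. This forces
$n\equiv1\pmod\lambda$, where $\lambda:=\gcd\{k:p_k>0\}$. We allow $\lambda>1$.

\subsection{Three classical results}
Let $S_n$ be a sum of $n$ independent variables with distribution $\bp$. The
local limit theorem \cite[Theorem VII.1]{Petrov} gives
\begin{equation}\label{llt}
\max_j\P(S_n=j)\le C(n+1)^{-1/2},\qquad
\P(S_n=n-1)\sim\frac{\lambda}{\sigma\sqrt{2\pi n}},
\end{equation}
the latter as $n\to\infty$ with $n\equiv1\pmod\lambda$.

The series $A(z):=\sum_nq_nz^n$ satisfies $A=z\Phi(A)$. Lagrange inversion
\cite[Theorem 2.1.1]{Gessel} states that, for every formal power series $H$,
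\begin{equation}\label{lagrange}
[z^n]\frac{H(A)}{1-z\Phi'(A)}=[y^n]H(y)\Phi(y)^n.
\end{equation}

Finally, by Aldous \cite[Theorem 23]{AldousIII},
\begin{equation}\label{aldous}
g_n(s):=n^{-1/2}C_{\cT_n}\bigl((2n-2)s\bigr)\dto\frac2\sigma\be(s)
\qquad\text{in }C[0,1].
\end{equation}
(For arbitrary $\lambda$, see \cite[Proposition 2 and the comments after
Theorem 3]{BM}.)

\subsection{Generating functions}\label{SSgf}
For a non-negative function $f$ on trees, define the formal power series
\[
\gf{f}=\gf{f(T)}:=\sum_T\P(\cT=T)f(T)z^{|T|}=\sum_nq_n\E f(\cT_n)z^n.
\]
Thus $A=\gf1$. Put $R:=z\Phi'(A)$ and $B:=z\Phi''(A)$. The series $A,R,B$ have
non-negative coefficients and no constant term.

Given that the root of $\cT$ has $k$ children, the subtrees at these children
are independent copies of $\cT$. Hence the sum of $f(T_u)$ over the children
$u$ of the root has generating function $\sum_kp_kkzA^{k-1}\gf f=R\gf f$.
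Likewise, the sum of $f(T_u)g(T_{u'})$ over ordered pairs of distinct children
of the root has generating function $B\gf f\gf g$. Iterating the first rule,
we see that summing over the vertices of depth $j$ multiplies a generating
function by $R^j$. Consequently,
\begin{equation}\label{rules}
\gf{L_T(j)}=R^jA,\qquad
\Biggf{\sum_{(u,u')\in\cS(T)}f(T_u)g(T_{u'})}=\frac{B}{1-R}\gf f\gf g,
\end{equation}
where the factor $1/(1-R)=\sum_jR^j$ accounts for the depth of the common
parent.

If $H$ has non-negative coefficients, then by \eqref{llt} the right-hand side
of \eqref{lagrange} is at most $CH(1)(n+1)^{-1/2}$. Taking for $H(y)$ in turn
$y$, $\Phi''(y)$ and $y^2\Phi''(y)$, we get
\begin{equation}\label{coeff}
[z^n]\frac{A}{1-R},\quad[z^n]\frac{B}{1-R},\quad[z^n]\frac{BA^2}{1-R}
\quad\le\quad Cn^{-1/2},\qquad n\ge1.
\end{equation}
Also, $A/(1-R)=\gf{|T|}$ by \eqref{rules}, so \eqref{lagrange} gives the
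familiar identity $nq_n=\P(S_n=n-1)$. By \eqref{llt},
\begin{equation}\label{qn}
cn^{-3/2}\le q_n\le Cn^{-3/2}\qquad\text{whenever }q_n>0.
\end{equation}

\begin{lemma}\label{Lsib}
Let $\beta>\frac12$, and let $f\ge0$ satisfy $\E f(\cT_m)\le Km^\beta$ for all
$m$. Then
\[
\E\sum_{(u,u')\in\cS(\cT_n)}f\bigl((\cT_n)_u\bigr)f\bigl((\cT_n)_{u'}\bigr)
\le CK^2n^{2\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{qn}, $[z^m]\gf f\le CKm^{\beta-3/2}$. By \eqref{rules} and
\eqref{coeff}, $q_n$ times the expectation is therefore at most
\[
CK^2\sum_{\substack{i,j,k\ge1\\i+j+k=n}}i^{-1/2}j^{\beta-3/2}k^{\beta-3/2}
\le CK^2n^{2\beta-3/2}.
\]
Here we used twice that $\sum_{0<i<n}i^{a-1}(n-i)^{b-1}=O(n^{a+b-1})$ for
$a,b>0$. Now divide by $q_n\ge cn^{-3/2}$.
\end{proof}

\section{Increments of the profiles}\label{Sincr}

We begin with the height profile.

\begin{lemma}\label{LL2}
For all $n$ and all $t>0$,
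\[
\E\norm{\Delta_t\ell_{\cT_n}}_2^2\le C\min\bigl(tn,n^{3/2}\bigr).
\]
\end{lemma}

\begin{proof}
Consider the autocorrelation
\[
N_T(t):=\int_\bbR\ell_T(x+t)\ell_T(x)\dd x
=\sum_{v,w\in T}\tau\bigl(t-h(v)+h(w)\bigr),
\]
and let $\nu(t):=\E N_{\cT_n}(t)$. The function $\nu$ is even, non-negative
and linear between consecutive integers, its integral is $n^2$, and
\begin{equation}\label{nu}
\E\norm{\Delta_t\ell_{\cT_n}}_2^2=2\bigl(\nu(0)-\nu(t)\bigr).
\end{equation}
For an integer $k\ge0$, $N_T(k)$ is the number of pairs $(v,w)$ with
$h(v)=h(w)+k$. Counting comparable and incomparable pairs separately,
\[
N_T(k)=\sum_{j\ge0}L_T(j+k)
+\sum_{j\ge0}\sum_{(u,u')\in\cS(T)}L_{T_u}(j+k)L_{T_{u'}}(j).
\]
Thus \eqref{rules} yields
\begin{equation}\label{Nk}
\gf{N_T(k)}=\frac{R^k}{1-R}\Bigl(A+\frac{BA^2}{1-R^2}\Bigr).
\end{equation}
Taking a difference in $k$ cancels the factor $1/(1-R)$:
\[
\gf{N_T(k)}-\gf{N_T(k+1)}=AR^k+BA^2\sum_{j\ge0}R^{k+2j}.
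\]
Coefficient by coefficient, this lies between $0$ and $(A+BA^2)/(1-R)$. Hence
\eqref{coeff} and \eqref{qn} give $0\le\nu(k)-\nu(k+1)\le C_1n$ for some
constant $C_1$, and it follows that
\[
\nu(0)-\nu(t)\le C_1n|t|,\qquad t\in\bbR.
\]
In particular, the graph of $\nu$ lies above a triangle with height $\nu(0)$
and base $2\nu(0)/(C_1n)$. So $\nu(0)^2/(C_1n)\le\int\nu=n^2$, that is,
$\nu(0)\le Cn^{3/2}$. The two bounds now follow from \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $|T|=n$. If $(u,u')\in\cS(T)$, $v\in T_u$ and $w\in T_{u'}$, then
$\ddd(v,w)=\ddd(v,u)+\ddd(w,u')+2$. Since $\chi*\chi=\tau$, it follows from
\eqref{profiles} that
\begin{equation}\label{decomp}
\Lambda_T(x)=G_T(x)
+\sum_{(u,u')\in\cS(T)}\bigl(\ell_{T_u}*\ell_{T_{u'}}\bigr)(x-2),
\end{equation}
where $G_T$ is the contribution of the comparable pairs. A vertex has at most
one ancestor at any given distance, so $0\le G_T\le2n$ at the integers. As
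$G_T$ is linear in between,
\[
\norm{\Delta_t^2G_T}_\infty\le2\norm{\Delta_tG_T}_\infty
\le4n\min(t,1)\le4nt^\alpha.
\]
For the other terms we use $\Delta_t^2(\ell*\ell')=(\Delta_t\ell)*(\Delta_t\ell')$
and the Cauchy--Schwarz inequality. With $f(T):=\norm{\Delta_t\ell_T}_2$, we
obtain
\begin{equation}\label{key}
\norm{\Delta_t^2\Lambda_T}_\infty
\le4nt^\alpha+\sum_{(u,u')\in\cS(T)}f(T_u)f(T_{u'}).
\end{equation}
By Lemma \ref{LL2},
\[
\E f(\cT_m)\le C\bigl((tm)^\alpha(m^{3/2})^{1-\alpha}\bigr)^{1/2}
=Ct^{\alpha/2}m^{(3-\alpha)/4}.
\]
Since $\beta:=(3-\alpha)/4>\frac12$, Lemma \ref{Lsib} applies, and \eqref{key}
gives
\[
\E\norm{\Delta_t^2\Lambda_n}_\infty\le Ct^\alpha n^{(3-\alpha)/2}.
\]
Replacing $t$ by $tn^{1/2}$ and dividing by $n^{3/2}$ yields \eqref{t2}.
\end{proof}

\section{Distance profile of rooted trees}\label{Srooted}

For $\delta>0$, let $\tau_\delta(x):=\delta^{-1}\tau(x/\delta)$. This is an
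even probability density, bounded by $\delta^{-1}$ and with Lipschitz constant
$\delta^{-2}$. We have
\[
(Y_n*\tau_\delta)(x)-Y_n(x)
=\int_0^\delta\bigl(Y_n(x+t)-2Y_n(x)+Y_n(x-t)\bigr)\tau_\delta(t)\dd t,
\]
and thus, by Theorem \ref{T2}, for any fixed $\alpha\in(0,1)$,
\begin{equation}\label{smooth}
\sup_n\E\norm{Y_n*\tau_\delta-Y_n}_\infty\le C\delta^\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the moving averages converge.}
For $g\in C[0,1]$, define $F_\delta(g)\in C_0(\bbR)$ by
\[
F_\delta(g)(x):=\int_0^1\!\int_0^1\tau_\delta\bigl(x-\ddd(s,t;g)\bigr)\dd s\dd t.
\]
The map $F_\delta$ is Lipschitz, with constant $4\delta^{-2}$. We compare
$F_\delta(g_n)$ with $Y_n*\tau_\delta$, working conditionally on $\cT_n$, where
$n\ge2$.

By \eqref{profiles}, $Y_n$ is the density of $n^{-1/2}(\ddd(v,w)+\eta)$, where
$v,w,\eta$ are independent, $v$ and $w$ are uniform vertices, and $\eta$ has
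density $\tau$. So $(Y_n*\tau_\delta)(x)$ is the mean of
$\tau_\delta\bigl(x-n^{-1/2}(\ddd(v,w)+\eta)\bigr)$. For $s\in(i,i+1)$, let
$v(s)$ be the deeper of the vertices $v_i$ and $v_{i+1}$ in the depth-first
walk. Then
\[
\bigl|\ddd(v(s),v(t))-\ddd(s,t;C_{\cT_n})\bigr|\le2.
\]
If $s$ and $t$ are independent and uniform on $[0,2n-2]$, then $v(s)$ and
$v(t)$ are independent uniform non-root vertices, so the pair is within total
variation distance $2/n$ of $(v,w)$. Since $|\eta|\le1$, we conclude that
\[
\norm{Y_n*\tau_\delta-F_\delta(g_n)}_\infty
\le3\delta^{-2}n^{-1/2}+2\delta^{-1}n^{-1}.
\]
Hence \eqref{aldous} implies that, jointly for any finite set of values of
$\delta$,
\begin{equation}\label{step1}
Y_n*\tau_\delta\dto Z_\delta:=F_\delta\bigl(\tfrac2\sigma\be\bigr)
\qquad\text{in }C_0(\bbR).
\end{equation}

\emph{Step 2: the limit exists.}
By \eqref{smooth}, \eqref{step1} and Fatou's lemma,
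$\E\norm{Z_\delta-Z_{\delta/2}}_\infty\le C\delta^\alpha$. This is summable over
$\delta=2^{-j}$, $j\ge0$. Therefore $Z_{2^{-j}}$ converges a.s.\ in $C_0(\bbR)$
to some $Z$.

Let $\mu$ be the image of Lebesgue measure on $[0,1]^2$ under
$\frac2\sigma\ddd(\cdot,\cdot;\be)$. Then $Z_\delta=\mu*\tau_\delta$, so
$\int fZ_\delta\dd x\to\int f\dd\mu$ as $\delta\to0$ for every continuous $f$
with compact support. It follows that, a.s., $Z$ is a continuous density of
$\mu$. Consequently, $\Lambda_\be(x):=\frac2\sigma Z(\frac2\sigma x)$ is
continuous, vanishes outside $[0,2\max\be]$, and satisfies \eqref{t1d}. (A
continuous density is unique, so $\Lambda_\be$ depends only on $\be$.)

\emph{Step 3: conclusion.}
For $\delta=2^{-j}$, we have $Y_n*\tau_\delta\dto Z_\delta$ as $n\to\infty$, and
$Z_\delta\to Z$ a.s.\ as $j\to\infty$. By \eqref{smooth},
$\norm{Y_n*\tau_\delta-Y_n}_\infty\to0$ in probability as $j\to\infty$,
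uniformly in $n$. The usual approximation theorem
\cite[Theorem 3.2]{Billingsley} now gives $Y_n\dto Z$ in $C_0(\bbR)$, which
proves \eqref{t1}.
\end{proof}

\section{Distance profile of unrooted trees}\label{Sunrooted}

Given weights $w_k\ge0$, the unrooted simply generated tree $\cT_n^\circ$ is a
random tree on $\{1,\dots,n\}$, chosen with probability proportional to
$\prod_vw_{\deg(v)}$. We consider only $n$ for which some tree has positive
weight. In \cite{BJ}, the following result comes before Theorem \ref{T1}; here
it is a corollary. The device of cutting a random edge is taken from
\cite[Section 7]{BJ}.

\begin{theorem}[{\cite[Theorem 11.2]{BJ}}]\label{T3}
Suppose that $w_{k+1}/k!=ab^kp_k$ for all $k\ge0$, where $a,b>0$ and $\bp$ is as
in Section \ref{SGW}. Then \eqref{t1} holds also with $\Lambda_n$ replaced by
the distance profile of $\cT_n^\circ$.
\end{theorem}

\begin{proof}
Delete a uniformly random directed edge, and root the two components at its
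endpoints. Order the children of each vertex at random and erase the labels.
Each pair $(T,T')$ of total size $n$ has $n!$ labellings. Writing $d^+$ for the
outdegree, the pair thus appears with probability proportional to
\[
\prod_{v\in T\cup T'}\frac{w_{d^+(v)+1}}{d^+(v)!}
=a^nb^{n-2}\P(\cT=T)\P(\cT=T').
\]
So the components are two independent copies of $\cT$, conditioned to have
total size $n$. Necessarily $n\equiv2\pmod\lambda$, and for large $n$ the
conditioning event has probability at least $q_1q_{n-1}\ge cn^{-3/2}$. By
\eqref{qn}, the size $M_n$ of the smaller component then satisfies
\[
\P(M_n=m)\le Cn^{3/2}q_mq_{n-m}\le Cm^{-3/2},\qquad m\le n/2,
\]
and hence the sequence $M_n$ is tight.

The distance profiles of $\cT_n^\circ$ and of the larger component differ by at
most $2nM_n$, which is negligible in \eqref{t1}. Given $M_n=m$, for a fixed
$m<n/2$, the larger component is distributed as $\cT_{n-m}$. Its profile,
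scaled as in \eqref{t1}, is then distributed as $\rho_n^{-3}Y_{n-m}(\rho_nx)$,
where $\rho_n:=(n/(n-m))^{1/2}\to1$. The result follows from Theorem \ref{T1}.
\end{proof}

\section{H\"older continuity}\label{SHolder}

For $0<\gamma<1$, let
$\norm f_{\cH_\gamma}:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$. A standard dyadic
argument, cf.\ \cite[Section V.4]{Stein}, turns \eqref{smooth} into a bound on
this seminorm.

\begin{theorem}\label{T4}
Under the assumptions of Theorem \ref{T1}, for every $\gamma\in(0,1)$,
\[
\sup_n\E\norm{Y_n}_{\cH_\gamma}<\infty
\qquad\text{and}\qquad
\E\norm{\Lambda_\be}_{\cH_\gamma}<\infty.
\]
\end{theorem}

\begin{proof}
Choose $\alpha\in(\gamma,1)$. Since
$\norm{\Delta_t\tau_\delta}_1\le2\min(t/\delta,1)$, every bounded $f$ satisfies
$\norm{f*\tau_\delta}_{\cH_\gamma}\le2\delta^{-\gamma}\norm f_\infty$. Put
$f_j:=Y_n*\tau_{2^{-j}}$. Then
\[
f_{j+1}-f_j=(Y_n-f_j)*\tau_{2^{-j-1}}-(Y_n-f_{j+1})*\tau_{2^{-j}},
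\]
so \eqref{smooth} gives
$\E\norm{f_{j+1}-f_j}_{\cH_\gamma}\le C2^{-j(\alpha-\gamma)}$. Moreover, $f_0$
takes values in $[0,1]$ and is $1$-Lipschitz, and $f_j\to Y_n$ uniformly.
Summing over $j$ proves the first claim. The second follows from the
convergence $Y_n\dto Z$ in $C_0(\bbR)$ and Fatou's lemma, because the seminorm
is lower semicontinuous on that space.
\end{proof}

\begin{remark}
The H\"older continuity of $\Lambda_\be$ is proved in \cite[Section 15]{BJ} by
Fourier analysis on the continuum random tree. It is also shown there that
$\E\norm{Y_n}_{\cH_\gamma}^2$ is bounded when $\bp$ has a finite fourth moment,
and the authors ask whether finite variance is enough. Theorem \ref{T4} gives
a positive answer for the first moment of the seminorm. We have not proved the
bound for the second moment.
\end{remark}

\end{document}
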